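# Dynamical queues: which memories admit optimal thresholds, and the optimal waiting time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a dynamical queue, service times depend on the server's past utilization. Savla and Frazzoli proved that a threshold policy maximizes throughput for exponential memory, identical tasks and periodic arrivals. We show that thresholds remain optimal for every log-convex memory kernel. If the kernel has finite mean, they minimize every task's waiting time up to a constant, for every arrival sequence. Log-convexity is sharp in a precise sense, and for a sliding window thresholds lose an unbounded factor. For the original dynamics with random arrivals and task sizes, we find the exact capacity and the optimal mean wait up to O(1). The optimal wait contains a logarithmic improvement on Kingman's formula that no fixed threshold achieves.

## 1. Previous results

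Savla and Frazzoli [1] consider a server with state equation $\dot x=(b-x)/\tau$, where $b$ indicates whether the server is busy. A task started in state $x$ takes time $S(x)$, with $S$ convex. They pose three further problems: general server dynamics, random arrivals and service times, and minimizing waiting time.

The strongest later results I know are these.

- Savla and Frazzoli [2] allow i.i.d. task sizes with periodic arrivals. They bound the capacity and show that randomness increases it. They prove optimality of thresholds only for identical sizes (see also [3, §I.D]).
- Lin, La and Martins [3] prove throughput optimality of thresholds in a discrete-time model. Arrivals are Bernoulli, the server state is a finite birth–death chain, and the service rate is an arbitrary function of that state. Lin, Martins and La [4] minimize utilization in that model.

These results concern a one-dimensional server state, and none determines the optimal waiting time. We address all three problems of [1].

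## 2. Model and new results

A *kernel* is a nonincreasing probability density $k$ on $(0,\infty)$. Write $k(0)=k(0+)$ and $G(u)=\int_u^\infty k$. The server state is

$$x(t)=\int_0^\infty k(u)\,b(t-u)\,du,$$

where $b$ has an arbitrary $[0,1]$-valued history before time 0. The model of [1] is $k(u)=e^{-u/\tau}/\tau$. The other standard measure of utilization [5, §III.A] is the sliding window $k=1_{(0,1]}$.

Tasks arrive at times $0\le a_1\le a_2\le\cdots$ and are served in order, without preemption. Task $n$ starts at a chosen time $t_n\ge a_n$, in state $x_n=x(t_n)$, and lasts $s_n=S(x_n)$. Throughout, $S$ is positive and continuous on $[0,1]$.

The *threshold policy* $h$ starts a waiting task as soon as the server is free and $x\le h$. As in [1], a policy *stabilizes* $\lambda$ if, under periodic arrivals of rate $\lambda$, the queue stays bounded from every initial condition. The *capacity* is the supremum of the stabilizable rates.

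We use the following elementary facts. The state is continuous, nondecreasing during work and nonincreasing during rest. After a rest of length $r$ we have $x\le G(r)$. After uninterrupted work of length $r$ we have $x\ge1-G(r)$. With $H(s,u)=\int_{u-s}^u k$,

$$0\le x_i-\sum_{j=l}^{i-1}H(s_j,t_i-t_j)\le G(t_i-t_l).\tag{1}$$

### General memory

Suppose $k$ is *log-convex*: it is positive and $\log k$ is convex. It is then continuous and strictly decreasing. Examples include power laws, stretched exponentials and all mixtures of exponentials, that is, fatigue with any number of time constants.

Working for time $s$ once every $T\ge s$ time units gives the starting state

$$X(s,T)=\sum_{n\ge1}H(s,nT).$$

This decreases continuously and strictly from 1 to 0 as $T$ increases from $s$. So for $x\in(0,1]$ there is a unique $P(x)\ge S(x)$ with $X(S(x),P(x))=x$. The function $P$ is continuous and tends to infinity as $x\to0$. Let $x^*$ minimize it, and put

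$$T^*=P(x^*),\qquad \Lambda(n)=1+\int_0^nG(u)\,du.$$

Always $\Lambda(n)=o(n)$, and $\Lambda$ is bounded if $k$ has finite mean.

**Theorem 1.** *Let $k$ be log-convex and $S$ convex. There is $C=C(k,S)$ such that the following hold for every history, every arrival sequence and every $n$.*

*(a) Every schedule, even one chosen with knowledge of all arrivals, satisfies*
$$t_n\ge\max_{j\le n}\{a_j+(n-j)T^*-C\Lambda(n-j)\}.$$

*(b) The threshold policy $x^*$ satisfies*
$$t_n\le\max_{j\le n}\{a_j+(n-j)T^*+C\Lambda(n-j)\}.$$

Hence the capacity is $1/T^*$, and the threshold $x^*$ stabilizes every smaller rate. If $k$ has finite mean, it also stabilizes $1/T^*$, and it starts every task within a fixed constant of the earliest time possible under any schedule.

Say that *thresholds suffice for $k$* if, for every convex $S$, the supremum of the rates stabilized by threshold policies equals the capacity.

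**Theorem 2.** *(a) Suppose $k(0)<\infty$, and let $\Gamma=\limsup_{u\to\infty}-u^{-1}\log G(u)$. For each $\rho<\Gamma/k(0)$ there is an affine increasing $S$ whose capacity is at least $\rho$ times every rate stabilized by a threshold policy.*

*(b) A positive continuous kernel $k$ is log-convex if and only if thresholds suffice for every discounted kernel $k_\theta(u)\propto e^{-\theta u}k(u)$, $\theta\ge0$.*

If the hazard rate $k/G$ is nondecreasing and nonconstant, then $\Gamma>k(0)$. So the exponentials of [1] are the only log-concave kernels for which thresholds suffice. For the sliding window, $\Gamma=\infty$ and the loss is unbounded.

### Random arrivals and sizes

Now take the original dynamics, with time scaled so that $k(u)=e^{-u}$.

- Service times are $s_n=W_nS(x_n)$. The $W_n$ are i.i.d., nonconstant, and supported in a compact subset of $(0,\infty)$.
- Interarrival times are $a_n-a_{n-1}=A_n/\lambda$, with $a_0=0$. The $A_n$ are positive, i.i.d. with mean 1, and independent of the sizes. Their law is fixed and is either bounded or exponential. This covers periodic and Poisson arrivals.
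- A policy may use the whole past and independent randomness. It learns $W_n$ only once task $n$ has started.

Let $D=\limsup_N N^{-1}\sum_{n\le N}E(t_n-a_n)$ be the mean wait, and $D^*$ its infimum over policies. The time needed to serve a task of size $w$ from state $x$ and rest back to $x$ is

$$R(x,w)=\log\Big(1+\frac{e^{wS(x)}-1}{x}\Big).$$

Put $c(x)=ER(x,W)$ and $v(x)=\operatorname{Var}R(x,W)$. In this setting $x^*$ denotes a minimizer of $c$ on $(0,1]$, and

$$c^*=c(x^*),\qquad \varepsilon=1/\lambda-c^*,\qquad \sigma^2=(c^*)^2\operatorname{Var}A+v(x^*).$$

**Theorem 3.** *(a) For every positive continuous $S$, we have $D^*<\infty$ if and only if $\lambda<1/c^*$. A threshold $h\in(0,1)$ has $D<\infty$ whenever $\lambda c(h)<1$.*

*(b) Suppose $S$ is convex and $C^3$, and $x^*<1$. Then $\kappa=c''(x^*)$ and $\mu=v'(x^*)$ are strictly positive, and as $\varepsilon\downarrow0$,*

$$\boxed{D^*=\frac{\sigma^2}{2\varepsilon}-\frac{\mu^2}{4\kappa\sigma^2}\log\frac1\varepsilon+O(1).}$$

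*This is attained, up to $O(1)$, by the policy $\pi^*$ that uses the threshold*

$$h(q)=x^*-\frac{\mu}{2\kappa c^*(q+q_0)}$$

*whenever $q$ tasks are waiting. Here $q_0$ is a large constant. The policy does not depend on $\lambda$ or on the law of $A$.*

*(c) Under the hypotheses of (b), the infimum of $D$ over fixed thresholds, even tuned to $\lambda$, is $\sigma^2/(2\varepsilon)+O(1)$.*

Thus the server should rest *longer* when the queue is short. Lowering the threshold raises the mean cycle time only to second order, but reduces its variance to first order.

## 3. Proof of Theorem 1

Write $T=T^*$ and $s=S(x^*)$. Constants depend only on $k$ and $S$.

### 3.1 The lower bound

The idea is that the logarithm of the sum in (1) is jointly convex in the start times and the *logarithms* of the service times. Related uses of convexity appear in Kingman [6] and Hajek [7].

It suffices to prove that any $N$ consecutive tasks, renumbered $1,\dots,N$, satisfy

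$$t_N-t_1\ge(N-1)T-C\Lambda(N).\tag{2}$$

This is trivial if $S\ge T$ everywhere, so assume otherwise. For $n\ge1$ put

$$p_n=\frac{H(s,nT)}{x^*},\qquad \alpha_n=\frac{s\,k(nT-s)}{x^*},\qquad q_n=\frac{k(nT-s)-k(nT)}{x^*},$$

and let $\beta=\sum_n\alpha_n$. Since $\sum p_n=1$ and $p_n\le\alpha_n$, we have $\beta\ge1$.

**Lemma 4.** *We have $\beta<\infty$, and $x/x^*\le(S(x)/s)^\beta$ for all $x\in[0,1]$.*

*Proof.* If $x>0$ and $S(x)\le T$, then

$$X(S(x),T)\ge X(S(x),P(x))=x,$$

with equality at $x^*$. The derivative of $X(\cdot,T)$ at $s$ is $\beta x^*/s$. If $s=T$, this is a left derivative, a priori possibly infinite.

If $x^*<1$, then $s<T$, so $\beta$ is finite and the inequality holds on both sides of $x^*$. It gives $S'_-(x^*)\le s/(\beta x^*)\le S'_+(x^*)$.

If $x^*=1$, then $s=T$, and $S'_-(1)>0$ by convexity and our assumption. The inequality holds just to the left of 1 and gives $\beta S'_-(1)\le s$. So $\beta$ is again finite.

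In both cases $s/(\beta x^*)$ is a subgradient of $S$ at $x^*$. Hence $x/x^*\le1+\beta(S(x)/s-1)$, and Bernoulli's inequality finishes the proof. ∎

We need two summability bounds:

$$\sum_n\min(n,N)\alpha_n\le C\Lambda(N),\qquad \sum_n n\min(n,N)q_n\le C\Lambda(N).\tag{3}$$

The first follows by comparison with $\int\min(u,N)k(u)\,du=\int_0^NG$. The second follows from the first by summation by parts, since $0<q_n\le(\alpha_n-\alpha_{n+1})/s$.

Let $\xi_i=t_i-iT$ and $y_i=\log(s_i/s)$. The $y_i$ are uniformly bounded. Let $\gamma=-(\log k)'\ge0$, using right derivatives. Log-convexity gives

$$k(u')\ge k(u)e^{-\gamma(u)(u'-u)}.$$

By (1),

$$x_i\ge\sum_{n<i}s_{i-n}\int_0^1k(t_i-t_{i-n}-\theta s_{i-n})\,d\theta.$$

Apply the tangent inequality at $u=nT-\theta s$. Using $s_j-s\ge sy_j$ and Lemma 4, we obtain

$$1\ge\frac{x_i}{x^*}e^{-\beta y_i}\ge\sum_{n<i}\int_0^1\frac{s\,k(u)}{x^*}\exp\Big\{(1+\theta s\gamma(u))y_{i-n}-\beta y_i-\gamma(u)(\xi_i-\xi_{i-n})\Big\}d\theta.$$

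Against the weight $s\,k(u)\,d\theta/x^*$, the functions $1$, $1+\theta s\gamma(u)$ and $\gamma(u)$ integrate to $p_n$, $\alpha_n$ and $q_n$ respectively. For the middle one, differentiate $\theta k(nT-\theta s)$. Therefore $e^z\ge1+z$ gives

$$\sum_{n<i}q_n(\xi_i-\xi_{i-n})\ge\sum_{n<i}\alpha_ny_{i-n}-\beta y_i-(1-\beta y_i)\sum_{n\ge i}p_n.$$

Sum over $i\le N$. The first two terms on the right combine to $-\sum_{j\le N}y_j\sum_{n>N-j}\alpha_n$. By (3),

$$\sum_{i\le N}\sum_{n<i}q_n(\xi_i-\xi_{i-n})\ge-C\Lambda(N).$$

Write the left side as $\sum_{j<N}w_j(\xi_{j+1}-\xi_j)$, and put $w=\sum_n nq_n\in(0,\infty)$. Then $0\le w_j\le w$ and $\sum_jw_j=\sum_nn(N-n)^+q_n$. So (3) gives $\sum_j(w-w_j)\le C\Lambda(N)$. Since $\xi_{j+1}-\xi_j\ge-T$,

$$w(\xi_N-\xi_1)\ge-C\Lambda(N)-T\sum_j(w-w_j)\ge-C'\Lambda(N).$$

This proves (2).

### 3.2 The threshold policy

Fix $n$. Let $j\le n$ be the last index with $t_j=a_j$, or $j=1$ if there is none.

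**Case $x^*=1$.** Here $T=S(1)$, $t_j=a_j$, and tasks $j,\dots,n$ are served without rest. Convexity gives

$$s_i\le T+S(0)(1-x_i)\le T+S(0)\,G((i-j)\min S).$$

Summing proves (b).

**Case $x^*<1$.** Choose $r$ with $G(r)<\min(x^*,1-x^*)$. Then $t_j\le a_j+r$. Each task $i\in(j,n]$ either follows its predecessor immediately, or starts at $x_i=x^*$ after a rest of length at most $r$.

If no such rest occurs, then $t_n-t_j\le r$ and we are done. Otherwise let $l>j$ be the first task preceded by a rest. Then $t_l\le a_j+C$. The state does not decrease during work, so all of the tasks $l,\dots,n$ start at $x^*$ and last $s$.

Put $d_i=t_i-t_l-(i-l)T$ and $M_i=\max_{l\le i'\le i}d_{i'}$. Suppose $\delta=d_i-M_{i-1}>0$. Then $\delta\le r$, and $t_i-t_{i-p}\ge pT+\delta$ for $1\le p\le i-l$. By (1),

$$x^*\le\sum_{p\ge1}H(s,pT+\delta)+G((i-l)T)\le x^*-\int_T^{T+\delta}\big(k(u-s)-k(u)\big)du+G((i-l)T).$$

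The integrand has a positive minimum on $[T,T+r]$. Hence $M_i-M_{i-1}\le CG((i-l)T)$. Summing gives $d_n\le C\Lambda(n-l)$, which proves (b). ∎

## 4. Proof of Theorem 2

**Lemma 5.** *Let $S(x)=\eta+\delta x$ with $\eta,\delta>0$. If $\delta\sum_{n\ge1}k(nT)>1$, then no threshold policy stabilizes a rate above $1/T$.*

*Proof.* It suffices to show that $\liminf t_i/i\ge T$ when the backlog is infinite. Indeed, at any rate above $1/T$, a sufficiently large initial backlog then reproduces this schedule, and the queue diverges.

Since $T\sum k(nT)\le1$, we have $\delta>T$. For the threshold $h=1$, this gives $s_i\to\eta+\delta>T$.

Let $h<1$. We may assume that infinitely many tasks start. A rest must occur, and from some index $l$ onward all tasks start at $h$. If $\liminf t_i/i<T$, then $(t_i-iT)_{i\ge l}$ has infinitely many record lows. At each of them, $t_i-t_{i-n}\le nT$ for $n\le i-l$, so (1) gives $h\ge S(h)\sum_{n\le i-l}k(nT)$. Letting $i\to\infty$ gives $h>S(h)/\delta>h$, a contradiction. ∎

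**Part (a).** Fix $0<g<\Gamma$. There are arbitrarily large $r$ with $G(r)\le z:=e^{-gr}$. Take $S(x)=\delta(z+x)$ with $\delta$ small.

Since $\sum k(nT)\ge G(T)/T$, Lemma 5 applies to every $T<\delta G(\delta)$. So thresholds stabilize no rate above $1/(\delta G(\delta))$.

Now rest for at least $r$, and then work without stopping. At time $u$ into this burst, $x\le z+k(0)u$. Thus the integral of $1/[\delta(2z+k(0)u)]$ over any one service is at most 1. Consequently

$$M=\Big\lfloor\frac1{\delta k(0)}\log\Big(1+\frac{k(0)}{2z}\Big)\Big\rfloor$$

tasks finish within time 1. Resting for $r$, waiting until $M$ tasks are present, and serving them as a batch therefore stabilizes the rate $M/(1+r)$.

Let $\delta\to0$ and then $r\to\infty$. The ratio $\delta G(\delta)M/(1+r)$ of the two rates tends to $g/k(0)$.

**Part (b).** Discounting preserves log-convexity, so Theorem 1 gives one direction.

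Conversely, suppose $k$ is not log-convex. By continuity there are $0<d<T$ with $k(T-d)k(T+d)<k(T)^2$. Put

$$\Phi(u)=\sum_{n\ge1\text{ odd}}k_\theta(nT+u),\qquad \Psi=\sum_{n\ge2\text{ even}}k_\theta(nT).$$

As $\theta\to\infty$, the first term of $\Phi$ dominates. So we can fix $\theta$ with $\Phi(d)\Phi(-d)<\Phi(0)^2$. Set $z_\pm=\sqrt{\Phi(\pm d)}$ and $\varrho=\Psi+z_+z_-$. Choose $\delta$ with

$$\delta\varrho<1<\delta(\Psi+\Phi(0)).$$

For $S(x)=\eta+\delta x$, Lemma 5 applies to $k_\theta$ with some $T'>T$. It remains to stabilize the rate $1/T$.

After a long initial rest, start tasks with gaps alternating between $T+d$ and $T-d$. Give a task type $\pm$ according to the gap $T\pm d$ that precedes it in this pattern. We claim that, for small $\zeta$, tasks of type $\pm$ last at most $\zeta z_\pm$.

Suppose this holds for all earlier tasks. Use $H(s,u)\le s\,k_\theta(u-s)$ and the identity $\Phi(\pm d)z_\mp+\Psi z_\pm=\varrho z_\pm$. With $G_\theta$ the tail of $k_\theta$, they give

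$$s_i\le\eta+\delta G_\theta(t_1)+\delta\zeta(\varrho+o(1))z_\pm\qquad(\zeta\to0),$$

uniformly in $i$. Choose $\zeta$ small, then $\eta$ small and $t_1$ large. The induction closes, and $\zeta z_\pm<T-d$. So the schedule is feasible and stabilizes $1/T$. ∎

## 5. Proof of Theorem 3

We construct a workload process with bounded jumps and apply test functions to it. The quadratic test is Kingman's [8]. The function $g$ below solves a diffusion Poisson equation, as in Stein's method for queues [9].

Put $m=1/\lambda$. Constants are uniform in the policy and in $0<\varepsilon\le1$. In part (a) they may depend on $\lambda$ and $h$.

### 5.1 Nondegeneracy

**Lemma 6.** *Under the hypotheses of (b), the minimizer $x^*$ is unique, and $\kappa,\mu>0$.*

*Proof.* Let $y=\log x$ and $\ell=xS'/S$. Let $\psi(z)=z/(1-e^{-z})$, which increases strictly from 1 to infinity. We have $R=\log(1+e^\phi)$ with $\phi=\log(e^{wS}-1)-y$, and

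$$\phi_y=\psi(wS)\ell-1,\qquad \phi_{yy}=\psi'(wS)\,wS\ell^2+\psi(wS)\Big(\ell-\ell^2+\frac{x^2S''}S\Big).$$

At a critical point of $c$ we have $ER_y=0$, which forces $0<\ell<1$. Then $\phi_{yy}>0$, and so $R_{yy}>0$. Thus $c''>0$ at every interior critical point. This gives uniqueness and $\kappa>0$.

At $x^*$, there is $w_0$ such that $R_x(x^*,w)$ has the sign of $w-w_0$. Also $R$ increases strictly in $w$, and $ER_x=0$. Since $W$ is nonconstant,

$$\mu=2E\big[(R(x^*,W)-R(x^*,w_0))\,R_x(x^*,W)\big]>0.\qquad∎$$

### 5.2 A workload identity for every policy

Let $s_->0$ be a lower bound on all service times. Fix a small $\underline x>0$ with

$$\underline x<1-e^{-s_-},\qquad \log\big((e^{s_-}-1)/\underline x\big)\ge c^*+1.$$

Say that the server is in *deep rest* when it is idle and $x\le\underline x$.

When the server is idle, put $J=\log\max(x,\underline x)$. When it is busy, let $J$ be the remaining service time plus the logarithm of the state at completion. Then $J$ is bounded. It is constant in deep rest and otherwise decreases at unit rate. Its only jumps occur at the times $t_n$, and have size

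$$\log(x_n+e^{W_nS(x_n)}-1)-\log\max(x_n,\underline x).$$

Write the conditional mean of this jump as $c^*+\omega(x_n)$. The *waste* $\omega$ is continuous and nonnegative. It equals $c-c^*$ on $[\underline x,1]$ and is at least 1 on $[0,\underline x]$. The conditional variance is $v(x_n)$, where $v$ extends to a positive continuous function on $[0,1]$.

Let $Q(t)$ count tasks that have arrived but not started. Let $r(t)$ be the time until the next arrival if $A$ is bounded, and let $r=0$ in the Poisson case. For a large constant $B$, define

$$U=B+mQ+J-r.$$

Then $U\ge B/2\ge1$, and $U-B-mQ$ is bounded independently of $B$. If an arrival and a start coincide, count the arrival first. Let $U_n,Q_n$ be the values just before the $n$th start, and put

$$\omega_n=\omega(x_n),\qquad V_n=m^2\operatorname{Var}A+v(x_n)+(\omega_n-\varepsilon)^2.$$

The event $\{a_j\le t_n\}$ is independent of $A_{j+1}$. Therefore

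$$mEQ_n=E\sum_{j\ge n}1_{\{a_j\le t_n\}}(a_{j+1}-a_j)=E(t_n-a_n)+O(1).$$

Consider a policy with $D<\infty$. Take horizons $N\to\infty$ along which $D$ is attained, and pass to a subsequence along which the finitely many averages used below converge. Write

$$\langle Z\rangle=\lim\frac1N\sum_{n\le N}EZ_n,\qquad I(f)=\langle\omega f(U)\rangle+\lim\frac1NE\int_0^{t_N}f(U)1_{\rm deep}\,dt.$$

Then $I$ is a positive linear functional, and $D=\langle U\rangle+O(1)$ once $B$ is fixed.

**Lemma 7.** *Let $f\in C^2[1,\infty)$, with $f,f'$ bounded and $|f''(u)|\le Lu^{-p}$ for some $p\in[0,3]$. Then*

$$I(f)-\varepsilon\langle f(U)\rangle+\tfrac12\langle f'(U)V\rangle=O\big(L\langle U^{-p}\rangle\big),\tag{4}$$

*uniformly for all large $B$.*

*Proof.* First, $EQ_N=O(\sqrt N)$. To see this, sum $Q_{N+i}\ge Q_N-i$ over $0\le i\le\sqrt N$ and use $\sum_{n\le2N}EQ_n=O(N)$.

Let $F'=f$. Since $F$ is Lipschitz, the expected change of $F(U)$ up to and including the $N$th start is $o(N)$. We compute this change by expanding each jump to second order. Jumps are bounded, so each remainder is $O(LU^{-p})$.

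The $n$th start contributes, in conditional mean,

$$f(U_n)(\omega_n-\varepsilon)+\tfrac12f'(U_n)\big[v(x_n)+(\omega_n-\varepsilon)^2\big].$$

If $A$ is bounded, then $\dot U=1_{\rm deep}$ between jumps. The jump at $a_j$ is $m(1-A_{j+1})$, which is independent of the past and has mean zero.

In the Poisson case, $\dot U=1_{\rm deep}-1$ and arrivals cause jumps of size $m$. Their first-order terms cancel the drift $-1$ in expectation, by compensation of the Poisson process.

In both cases, what remains is $\int f(U)1_{\rm deep}\,dt$, together with a term $\frac12m^2\operatorname{Var}A\,f'(U)$ for each arrival, evaluated just before that arrival.

Pair each start that lowers $Q$ from $q$ to $q-1$ with the latest preceding arrival that raised it from $q-1$ to $q$. The two values of $U$ differ by $O(1)$. So an arrival's term and remainder can be moved to the paired start, with error $O(LU_n^{-p})$. Only $Q_N-1$ arrivals are unpaired. Dividing by $N$ proves (4). ∎

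Taking $f=1$ gives

$$I(1)=\varepsilon,\qquad\text{so}\qquad 0\le\langle\omega\rangle\le\varepsilon.\tag{5}$$

Taking $f=-u^{-1/2}$ then gives

$$\tfrac14(\min v)\langle U^{-3/2}\rangle\le\varepsilon+CB^{-1}\langle U^{-3/2}\rangle.$$

Fix $B$ large enough to absorb the last term. Then

$$\langle U^{-3/2}\rangle\le C\varepsilon,\qquad\text{and hence}\qquad\langle1_{\{Q=1\}}\rangle\le C\varepsilon.\tag{6}$$

Jensen's inequality gives $\langle U^{-3/2}\rangle\ge\langle U\rangle^{-3/2}>0$. So $D<\infty$ forces $\varepsilon>0$, which is the necessity in (a).

### 5.3 The lower bound in (b)

Take $\underline x<x^*/2$. Near $x^*$ we have $\omega(x)=\frac\kappa2(x-x^*)^2+O(|x-x^*|^3)$. Away from $x^*$, $\omega$ is bounded below by a positive constant. Therefore

$$|V_n-\sigma^2|\le\mu\sqrt{2\omega_n/\kappa}+C(\omega_n+\varepsilon).\tag{7}$$

Define

$$g(u)=-\frac2{\sigma^2}\int_0^\infty\frac{e^{-2\varepsilon z/\sigma^2}}{u+z}\,dz.$$

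Integration by parts gives $\frac{\sigma^2}2g'-\varepsilon g=1/u$. Moreover,

$$0<g'\le C/u,\qquad |g''|\le C/u^2,\qquad -g(1)=\frac2{\sigma^2}\log\frac1\varepsilon+O(1).$$

Apply (4) to $g$. Since $\sqrt\omega/U\le\omega+U^{-2}$, equations (5)–(7) give $\langle1/U\rangle=-I(g)+O(\varepsilon)$. That is,

$$\langle1/U\rangle=\frac{2\varepsilon}{\sigma^2}\log\frac1\varepsilon-I\big(g-g(1)\big)+O(\varepsilon),\tag{8}$$

where $0\le g(u)-g(1)\le C\log u$.

Next take $f(u)=uM/(u+M)$ with $M=\langle U\rangle/\varepsilon$. Then $1-2u/M\le f'\le1$ and $|f''|\le2/M$. Equations (4), (5) and (7) give

$$\varepsilon\langle f(U)\rangle\ge\frac{\sigma^2}2+\Big\langle f(U)\,\omega-\mu\sqrt{\omega/(2\kappa)}\Big\rangle-C\varepsilon.\tag{9}$$

Completing the square, the expression inside the last average is at least

$$-\frac{\mu^2}{8\kappa f(U)}=-\frac{\mu^2}{8\kappa}\Big(\frac1U+\frac1M\Big).$$

Now use $f(U)\le U$, $1/M\le\varepsilon$, and (8) with $I(g-g(1))\ge0$. Every policy satisfies

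$$D\ge\frac{\sigma^2}{2\varepsilon}-\frac{\mu^2}{4\kappa\sigma^2}\log\frac1\varepsilon-C.$$

### 5.4 The upper bounds

Fix $0<h_-\le h_+<1$, with $\underline x<h_-$. For (a), take $h_-=h_+=h$. For (b) and (c), take $h_-=x^*/2$ and $h_+=(1+x^*)/2$.

For $\pi^*$, choose $q_0$ so large that $h(0)\ge h_-$ and every task started at or above $h(0)$ ends above $x^*$.

Choose $n_0$ with $1-e^{-n_0s_-}>h_+$. Call task $n$ *regular* if $n>n_0$ and $Q_j\ge2$ for $n-n_0\le j<n$.

**Lemma 8.** *(i) Under a fixed threshold $h$, regular tasks satisfy $\min(h,h_+)\le x_n\le h$. Under $\pi^*$, they satisfy $h(Q_n-1)\le x_n\le h(Q_n)$.*

*(ii) Under $\pi^*$ or a fixed threshold $h\ge h_-$,*

$$\mathcal E_N:=E\sum_{n\le N}U_n1_{\{n\text{ irregular}\}}+E\int_0^{t_N}U1_{\rm deep}\,dt\le C+C\sum_{j\le N}P(Q_j=1).$$

*Proof.* (i) If the preceding $n_0$ tasks were served without rest, task $n-1$ ends above $h_+$. Otherwise one of them started after a rest during which it was waiting.

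Under a fixed threshold, that task and all later ones through $n$ start at $h$. Both cases give the first claim.

Under $\pi^*$, that task starts at or above $h(0)$ and ends above $x^*$, and this repeats for the later tasks. So in both cases task $n-1$ ends above $x^*$. The ensuing rest ends either when $x$ reaches $h(Q_n)$, or when an arrival raises the threshold from $h(Q_n-1)$ to $h(Q_n)$.

(ii) Deep rest occurs only when $Q=0$, where $U$ is bounded. Apart from the initial one, each interval with $Q=0$ follows a start with $Q_j=1$ and has bounded conditional mean length.

Every irregular task is among the first $n_0$ tasks, or lies within $n_0$ places after some $j$ with $Q_j=1$. In the latter case $a_{j+1}>t_j$. Services, and rests with a task waiting, have bounded length. Hence $t_{j+i}\le a_{j+i}+C$ for $1\le i\le n_0$.

So $Q_{j+i}$ is at most the number of arrivals in $[a_{j+i},a_{j+i}+C]$. This number has bounded mean and is independent of the event $\{Q_j=1\}$. The first $n_0$ tasks are treated in the same way. ∎

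For the policies in (ii), $t_N\le a_N+CN$, so all moments needed below are finite. Repeat the expansion in Lemma 7 with $F(u)=u^2/2$, for which it is exact. The unpaired arrivals contribute $O(EQ_N)$, which the terminal term $\frac12EU(t_N+)^2$ dominates up to an additive constant. Hence

$$\varepsilon\sum_{n\le N}EU_n\le C+C\mathcal E_N+\sum_{n\le N}E\Big[1_{\{n\text{ regular}\}}\big(U_n\omega_n+\tfrac12V_n\big)\Big].\tag{10}$$

Lemma 8 gives $\mathcal E_N=O(N)$. Once $D<\infty$ is known, (6) improves this to $\limsup\mathcal E_N/N=O(\varepsilon)$ along our horizons.

**Sufficiency in (a).** If $\lambda c(h)<1$, regular tasks have $\omega_n=c(h)-c^*<\varepsilon$. Then (10) gives $\sum_{n\le N}EU_n=O(N)$, so $D<\infty$. By continuity of $c$, such an $h\in(0,1)$ exists whenever $\varepsilon>0$.

**The upper bound in (b).** Under $\pi^*$, Lemma 8 shows that regular tasks have

$$x_n-x^*=-\frac{\mu}{2\kappa U_n}+O\big(\varepsilon U_n^{-1}+U_n^{-2}\big).$$

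Taylor expansion gives $\omega_n=O(U_n^{-2})$ and

$$U_n\omega_n+\tfrac12V_n=\frac{\sigma^2}2-\frac{\mu^2}{8\kappa U_n}+O(\varepsilon+U_n^{-2}).$$

This is bounded, so (10) gives $D<\infty$. Then (6) and (10) yield

$$\varepsilon\langle U\rangle\le\frac{\sigma^2}2-\frac{\mu^2}{8\kappa}\langle1/U\rangle+O(\varepsilon).$$

Furthermore,

$$I\big(g-g(1)\big)\le C\langle U^{-2}\log U\rangle+C\limsup\mathcal E_N/N=O(\varepsilon).$$

So (8) gives $\langle1/U\rangle=\frac{2\varepsilon}{\sigma^2}\log\frac1\varepsilon+O(\varepsilon)$. The resulting upper bound on $D$ matches §5.3 and proves (b).

### 5.5 Fixed thresholds

For $h=x^*$, regular tasks have $\omega_n=0$ and $V_n=\sigma^2+O(\varepsilon)$. So (10) gives $D\le\sigma^2/(2\varepsilon)+C$.

Conversely, let a fixed threshold $h$ have $D<\infty$, with $\varepsilon$ small. By (6), irregular tasks have frequency $O(\varepsilon)$. Lemma 8(i) and (5) then force $h\in[h_-,h_+]$. So regular tasks have $\omega_n=z:=\omega(h)$, and Lemma 8(ii) applies.

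Let $f$ be as in (9). Since $\langle\sqrt\omega\rangle\le\sqrt\varepsilon$, (9) gives $\langle f(U)\rangle\ge\sigma^2/(4\varepsilon)$. Using (9) again, and bounding the irregular tasks by Lemma 8(ii),

$$\varepsilon\langle U\rangle\ge\frac{\sigma^2}2+\frac{\sigma^2z}{4\varepsilon}-C\sqrt z-C\varepsilon\ge\frac{\sigma^2}2-C'\varepsilon.$$

This proves (c). ∎

## 6. Scope

Theorems 1 and 2 assume identical tasks, and Theorem 3 assumes exponential memory. I have not determined the capacity when random sizes and nonexponential memory occur together, or when sizes are known before release. I also do not know whether convexity of $S$ can be dropped from the capacity statement of Theorem 1.
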